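\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\app}{$\spadesuit$}
\newcommand{\TE}{\textsc{Transduction Equivalence}}
\newcommand{\term}{\mathbf{t}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\lst}{\mathrm{list}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\rN}{\mathsf{N}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\title{Undecidability of the equivalence problem for MSO transductions\\ on graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
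\maketitle

\begin{abstract}
We prove that no algorithm can decide, given two deterministic monadic second-order transductions between graphs of bounded treewidth, whether they produce isomorphic outputs on every input. This answers a question left open by Boja\'nczyk and Schmude. The problem is undecidable already when the inputs are trees and the outputs have treewidth at most $5$ and bounded degree.

The proof gives two further results:
\begin{itemize}
\item the problem stays undecidable when isomorphism is replaced by any relation between isomorphism and indistinguishability by colour refinement;
\item graphs of treewidth at most $5$ have no complete invariant, over any field, that is computed by a fixed rational function when two graphs are glued along two vertices.
\end{itemize}
We build graphs around an isomorphism-invariant family of bags, and canonize them by a procedure resembling that of Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh. The comparisons made during this canonization turn out to be enough to simulate a counter machine.
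\end{abstract}

\section{Introduction}\label{sec:intro}

\TE{} is the basic decision problem about logically defined transformations of graphs: given two deterministic monadic second-order (MSO) transductions $f_0,f_1$, decide whether $f_0(G)$ and $f_1(G)$ are isomorphic for every admissible input $G$. If all finite graphs are admissible, then the problem is undecidable, because so is satisfiability. The interesting case is that of inputs of bounded treewidth or cliquewidth, where satisfiability is decidable~\cite{CE12}. This does not settle the matter, since MSO cannot express that two outputs are isomorphic.

A long line of work has enlarged the family of outputs for which the problem can be solved. For transductions from words to words, decidability follows from the theorem of Gurari on two-way transducers~\cite{Gurari82,EH01}. Engelfriet and Maneth~\cite{EM06} allowed inputs from any context-free set of graphs, provided that the outputs are words or ordered trees. Later progress came from the \emph{Hilbert method}, in which outputs are encoded by tuples of elements of a ring and termination is derived from Hilbert's basis theorem; see Seidl, Maneth, and Kemper~\cite{SMK18}. In this way Boiret, Pi\'orkowski, and Schmude~\cite{BPS18} solved the case of unordered rooted forests.

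The natural next case, where both the inputs and the outputs are graphs of bounded treewidth, is the subject of a paper of Boja\'nczyk and Schmude~\cite{BS20}. They left it open, and proposed to attack it with a version of the Hilbert method that allows division. They also carried out this plan for a relaxed problem, in which two outputs count as equal if they have the same number of walks of each length.

There were reasons to expect a positive answer. Tree decompositions of bounded width can be produced by MSO transductions, as shown by Boja\'nczyk and Pilipczuk~\cite{BP16}; for cliquewidth, see the recent work of Siebertz~\cite{Siebertz26}. Moreover, Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh~\cite{LPPS17} showed how to assign to a graph of bounded treewidth an isomorphism-invariant term that constructs it, and canonization is even possible in logarithmic space~\cite{ES17}. So isomorphism of the outputs amounts to equality of terms, and for transductions that output terms the problem is decidable.

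\paragraph*{Our results.} We show that the answer is nevertheless negative.

\begin{theorem}\label{main:undecidable}
There is no algorithm that, given two deterministic MSO transductions $f_0,f_1$ from graphs to graphs, decides whether $f_0(G)\cong f_1(G)$ for every tree $G$. This problem is $\Pi^0_1$-complete, even under the promise that all outputs have treewidth at most $5$ and maximum degree at most $15$. The same holds when trees are replaced by any decidable class of graphs that contains all trees.
\end{theorem}

In particular, the theorem applies to inputs of treewidth at most $k$ for each $k\geq 1$, and to inputs of cliquewidth at most $k$ for each $k\geq 3$. It follows from a reduction with a gap: when the outputs differ, the simplest isomorphism heuristic notices it.

\begin{theorem}\label{main:gap}
Given a two-counter machine $M$, one can compute deterministic MSO transductions $f_0,f_1$ from graphs to graphs of treewidth at most $5$ and maximum degree at most $15$ such that:
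\begin{enumerate}[(i)]
\item if $M$ does not halt, then $f_0(G)\cong f_1(G)$ for every graph $G$;
\item if $M$ halts, then for some tree $G$ colour refinement distinguishes $f_0(G)$ from $f_1(G)$.
\end{enumerate}
\end{theorem}

Hence the problem is undecidable for every relation between isomorphism and indistinguishability by colour refinement. This includes Weisfeiler--Leman equivalence in each dimension. Colour refinement fails to distinguish two graphs exactly when they admit equally many homomorphisms from every tree~\cite{Dvorak10,DGR18}, while the relaxation of~\cite{BS20} counts homomorphisms from paths. Thus decidability is lost when paths are replaced by trees.

The same graphs show directly that the algebraic encoding required by the Hilbert method does not exist. Let $\mathcal G$ be the class of graphs with an ordered pair of distinct nonadjacent \emph{terminals} that have a tree decomposition of width at most $5$ with both terminals in one bag. For $A,B\in\mathcal G$, let $A\oplus B$ be the graph obtained from their disjoint union by identifying corresponding terminals. The graph $A\oplus B$ has no terminals.

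\begin{theorem}\label{main:algebra}
Let $K$ be a field, let $\alpha\colon\mathcal G\to K^d$ be any map, and let $p$ be a finite tuple of quotients of polynomials over $K$ in $2d$ variables, whose denominators vanish at no point $(\alpha(A),\alpha(B))$. Then the equivalence
\[
p(\alpha(A),\alpha(B))=p(\alpha(A'),\alpha(B))\quad\Longleftrightarrow\quad A\oplus B\cong A'\oplus B
\]
fails for some $A,A',B\in\mathcal G$.
\end{theorem}

\paragraph*{Our techniques.} Part of our analysis resembles the canonization of~\cite{LPPS17}. Once a graph has an isomorphism-invariant family of small bags, the only remaining freedom is in the order of the vertices within bags and the order of the pieces attached to them. A canonical term is then computed bottom-up, for each labelling of each adhesion, as the lexicographic minimum over these choices. Lokshtanov et al.\ use submodularity to find such a family in an arbitrary graph of bounded treewidth. We do not need that step, because we choose the bags first and build the graph around them. What we ask is how much computation can be hidden in taking the minimum.

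Our bags have six vertices and are arranged along a binary tree $s$. Every adhesion has two vertices, so it has two labellings and two terms. In Lemma~\ref{lem:key} we show that these two terms coincide exactly when some node below has two isomorphic subtrees. We call such a node a \emph{tie}. Marking one or the other vertex of the topmost pair gives two graphs that are isomorphic if and only if $s$ has a tie. So a single isomorphism test expresses a \emph{disjunction} of arbitrarily many equalities between subtrees, and no subtree has to be copied. The gadget in each bag is a relative of the parity gadget of Cai, F\"urer, and Immerman~\cite{CFI92}, which was used as a logical gate by Grohe~\cite{Grohe99}. Its additional feature is that exchanging the two children also changes the parity.

It remains to prove that one cannot decide whether a transduction ever outputs a tree with no tie. For regular sets of trees, constraints between siblings are known to be decidable~\cite{BT92}. Undecidability proofs for tree automata with constraints usually rely on \emph{equality} tests, which force several subtrees to carry the same data~\cite[Chapter 4]{TATA}, whereas we have only disequalities. The way around this is the observation that $m\geq n$ if and only if $m$ differs from each of $0,1,\ldots,n-1$. We represent a number $n$ by a \emph{numeral} $N_n$ and by a \emph{trap} $T_n$, which is a tree with a hole. Putting $N_m$ into the hole creates a tie exactly when $m<n$. So we can enforce inequalities between numbers, and therefore also equalities.

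The representation of $n+1$ is assembled from two copies of the representation of $n$, and a transduction cannot double its data at every step. We let the input supply the copies. It is a ternary tree in which each branch describes a run of the machine, and traps check that siblings agree on the values of the variables.

\paragraph*{Organization of the paper.} Notation is fixed in Section~\ref{sec:prelims}. In Section~\ref{sec:bags} we construct and canonize the graphs that detect ties, and in Section~\ref{sec:traps} we introduce numerals and traps. Section~\ref{sec:undec} gives the simulation and derives the three theorems above. Section~\ref{sec:conc} lists some open questions. Two routine lemmas, marked with (\app), are proved in the appendix.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite, simple, undirected and uncoloured, and may be empty. We write $[n]=\{1,\ldots,n\}$. A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Intersections of adjacent bags are \emph{adhesions}. A graph has \emph{treewidth} at most $k$ if it has a tree decomposition with bags of size at most $k+1$.

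\paragraph*{Transductions.} A \emph{deterministic MSO transduction} between relational structures consists of an integer $c$, MSO formulas $\delta_i(x)$ for $i\in[c]$, and MSO formulas $\eta_{R,i_1,\ldots,i_r}(x_1,\ldots,x_r)$ for every output relation $R$ of arity $r$ and all $i_1,\ldots,i_r\in[c]$. The elements of the output are the pairs $(v,i)$ such that the input satisfies $\delta_i(v)$. The relation $R$ holds for elements $(v_1,i_1),\ldots,(v_r,i_r)$ if the input satisfies $\eta_{R,i_1,\ldots,i_r}(v_1,\ldots,v_r)$. The transduction is \emph{first-order} if all its formulas are. Both kinds of transductions are effectively closed under composition~\cite{CE12}. We use no parameters, no modular counting and no quantification over sets of edges, so our lower bound also holds for the variants that allow them.

\paragraph*{Colour refinement.} The \emph{stable colouring} of a graph is the coarsest colouring of its vertices in which any two vertices of the same colour have equally many neighbours of each colour. Colour refinement \emph{distinguishes} $G$ from $H$ if, in the stable colouring of their disjoint union, some colour appears a different number of times in $G$ and in $H$. In that case $G\not\cong H$.

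\paragraph*{Binary trees and ties.} A \emph{binary tree} is either a leaf labelled $\la$, $\lb$ or $\lc$, or an ordered pair $\pair{s}{s'}$ of binary trees. As a structure, it has predicates for the three labels and relations for the left and the right child. The subtree of $s$ rooted at a node $v$ is denoted by $s_v$. We write $s\simeq s'$ if $s'$ can be obtained from $s$ by exchanging the two subtrees at some of the inner nodes.

\begin{definition}[\bf tie]
A \emph{tie} in a binary tree $s$ is an inner node whose children $u,w$ satisfy $s_u\simeq s_w$. A tree with no tie is \emph{tie-free}.
\end{definition}

A \emph{context} $C$ is a binary tree in which exactly one leaf is replaced by a \emph{hole} $\square$. By $C[s]$ we denote the result of putting $s$ in place of the hole.

\paragraph*{Machines.} A \emph{two-counter machine} has two counters, initially zero, and finitely many states, including an initial and a halting state. Each non-halting state has one instruction. It is either ``increment counter $i$ and go to $q'$'', or ``if counter $i$ is zero then go to $q'$, else decrement it and go to $q''$''. Deciding whether such a machine halts is $\Sigma^0_1$-complete~\cite{Minsky67}.

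We prefer a model in which numbers never decrease. A \emph{comparison machine} has variables $x_1,\ldots,x_4$, finitely many states including an initial and a final state, and finitely many \emph{transitions}. A transition has a source state, a target state, and an instruction, which is either ``increment $x_j$'' or ``test $x_i\geq x_j$''. A test changes nothing, and can be executed only if the inequality holds. The machine \emph{accepts} if some sequence of transitions can be executed from the initial state, with all variables zero, and ends in the final state.

\begin{lemma}[\app]\label{lem:machines}
Given a two-counter machine $M$, one can compute a comparison machine that accepts if and only if $M$ halts.
\end{lemma}

\section{Graphs with invariant bags}\label{sec:bags}

In this section all binary trees $s,s'$ have more than one node, and their roots are denoted by $\rho,\rho'$. For $\eps\in\{0,1\}$ we define a graph $G_\eps(s)$ in three steps.

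\begin{enumerate}
\item Every node $v$ of $s$ gets two vertices $v^0,v^1$, called its \emph{poles}. If $x$ is one of them, then $\bar x$ denotes the other.

\item Let $v$ be an inner node with left child $u$ and right child $w$. The \emph{rings} of $v^0$ and $v^1$ are, respectively, the cyclic sequences
\[
(u^0,w^0,u^1,w^1)\qquad\text{and}\qquad(u^0,w^1,u^1,w^0).
\]
Each is the reverse of the other. An \emph{arc} of a ring is a pair $(y,z)$ such that $z$ directly follows $y$; arcs are not edges of the graph. For each pole $x$ of $v$ and each of the four arcs $(y,z)$ of its ring, we add a new path $g_1g_2g_3$ and the edges $g_1x$, $g_2y$, $g_3z$. This path is a \emph{connector of $x$}.

\item Every vertex created so far gets a \emph{weight}. In a connector, $g_i$ has weight $i$. If $v$ is a leaf labelled $\la$, $\lb$ or $\lc$, then $v^i$ has weight $4+i$, $6+i$ or $8+i$, respectively. The pole $\rho^\eps$ has weight $11$, the pole $\rho^{1-\eps}$ has weight $10$, and all remaining poles have weight $0$. To each vertex of weight $j$ we attach $j$ new \emph{pendant} vertices.
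\end{enumerate}

So $G_1(s)$ arises from $G_0(s)$ by moving one pendant vertex. For an inner node $v$, let $\beta(v)$ be the set of the six poles of $v$ and of its children. One can picture $\beta(v)$ as an octahedron with the poles of $v$ at the top and at the bottom. The ring of a pole is then the equator, traversed clockwise as seen from that pole.

\begin{lemma}[\app]\label{lem:basic}
The graph $G_\eps(s)$ has treewidth at most $5$ and maximum degree at most $15$, and its vertices of degree $1$ are exactly the pendant vertices. For each $\eps$, the map $s\mapsto G_\eps(s)$ is a first-order transduction.
\end{lemma}

The weights make the rings, and with them the family of bags $\beta(v)$, isomorphism-invariant.

\begin{lemma}\label{lem:invariant}
Every isomorphism $\phi$ from $G_\eps(s)$ to $G_\delta(s')$ preserves weights and maps poles to poles. If $x$ is a pole of an inner node, then $\phi$ maps the ring of $x$ to the ring of $\phi(x)$, as a cyclic sequence.
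\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, the weight of a non-pendant vertex is the number of its neighbours of degree $1$. The poles are the non-pendant vertices of weight other than $1,2,3$. For poles $x,y,z$, the pair $(y,z)$ is an arc of the ring of $x$ if and only if there is a path on vertices of weights $1,2,3$ that are adjacent to $x,y,z$, respectively. All these descriptions are preserved by $\phi$.
\end{proof}

We can therefore canonize these graphs in the manner of~\cite{LPPS17}. The part of the graph below a node $v$ is attached to the rest through $\{v^0,v^1\}$. A labelling of this adhesion is given by naming the pole that comes first. It extends to the bag $\beta(v)$ by listing the ring of that pole, and there are four places where the list can start.

\begin{definition}[\bf term of a pole]
The \emph{term} $\term[x]$ of a pole $x$ is the following string. If $x$ is a pole of a leaf, then $\term[x]$ is its weight. If $x$ has ring $(y_1,y_2,y_3,y_4)$, then $\term[x]$ is the lexicographically smallest of the four bracketed strings
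\[
(\term[y_i],\term[y_{i+1}],\term[y_{i+2}],\term[y_{i+3}]),\qquad i\in[4],
\]
where indices are taken modulo $4$.
\end{definition}

Terms do not depend on $\eps$. Two poles of inner nodes have equal terms if and only if their rings carry the same cyclic sequence of terms.

\begin{lemma}\label{lem:canon}
We have $G_\eps(s)\cong G_\delta(s')$ if and only if $\term[\rho^\eps]=\term[(\rho')^\delta]$.
\end{lemma}
\begin{proof}
Let $\phi$ be an isomorphism. Lemma~\ref{lem:invariant} and a bottom-up induction give $\term[x]=\term[\phi(x)]$ for every pole $x$. As each graph has one vertex of weight $11$, we have $\phi(\rho^\eps)=(\rho')^\delta$.

For the converse, let $x$ and $x'$ be poles of nodes $v$ of $s$ and $v'$ of $s'$, with $\term[x]=\term[x']$. By induction on the height of $v$ we find a bijection from the poles of the nodes of $s_v$ to the poles of the nodes of $s'_{v'}$ that
\begin{itemize}
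\item maps $x$ to $x'$ and $\bar x$ to $\bar x'$,
\item maps each pole of a leaf to a pole of a leaf with the same weight, and
\item maps the ring of every other pole to the ring of its image.
\end{itemize}
If $v$ is a leaf, then so is $v'$, and it suffices to note that the weight of $x$ determines the weight of $\bar x$. Otherwise both nodes are inner. Write the rings of $x$ and $x'$ as $(y_1,\ldots,y_4)$ and $(y'_1,\ldots,y'_4)$, so that $\term[y_i]=\term[y'_i]$ for all $i$. The poles $y_1,y_2$ belong to different children of $v$, and $y_3=\bar y_1$, $y_4=\bar y_2$. The same holds at $v'$. Take the bijections for $(y_1,y_1')$ and for $(y_2,y'_2)$, and add $x\mapsto x'$ and $\bar x\mapsto\bar x'$. The result maps $y_i$ to $y'_i$ for all $i$. So it maps the ring of $x$ to the ring of $x'$ and, by reversal, the ring of $\bar x$ to the ring of $\bar x'$.

For $x=\rho^\eps$ and $x'=(\rho')^\delta$ this bijection preserves all rings and all weights of poles. Hence it extends to the connectors and the pendant vertices, giving an isomorphism.
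\end{proof}

The next lemma is the heart of the construction. The minimum over four labellings of a bag gives rise to a disjunction of four conditions.

\begin{lemma}\label{lem:key}
For a node $v$, let $P(v)=\{\term[v^0],\term[v^1]\}$. Let $v,v'$ be nodes of $s$.
\begin{enumerate}[(i)]
\item If $s_v\simeq s_{v'}$ then $P(v)=P(v')$, and otherwise $P(v)\cap P(v')=\emptyset$.
\item We have $\term[v^0]=\term[v^1]$ if and only if $s_v$ has a tie.
\end{enumerate}
\end{lemma}
\begin{proof}
For an inner node $v$ with left child $u$ and right child $w$, put $U_i=\term[u^i]$ and $W_i=\term[w^i]$. The rings of $v^0$ and $v^1$ carry the cyclic sequences
\begin{equation}\label{eq:rings}
(U_0,W_0,U_1,W_1)\qquad\text{and}\qquad(U_0,W_1,U_1,W_0).
\end{equation}

(i) Each of the following operations interchanges these two cyclic sequences: exchanging $U_0$ with $U_1$, exchanging $W_0$ with $W_1$, and exchanging $(U_0,U_1)$ with $(W_0,W_1)$. So $P(v)$ depends only on the unordered pair of sets $P(u),P(w)$. For a leaf, $P(v)$ depends only on its label. By induction, $P(v)$ depends only on the $\simeq$-class of $s_v$.

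Conversely, each element of $P(v)$ determines this class. For a leaf, it determines the label. For an inner node, its first two entries are an element of $P(u)$ and an element of $P(w)$, in some order, and we apply induction.

(ii) We use induction again. For a leaf both statements are false. For an inner node, $\term[v^0]=\term[v^1]$ means that the tuple $(U_0,W_0,U_1,W_1)$ equals one of the four rotations of the second sequence in~\eqref{eq:rings}. These rotations, and the conditions for equality, are:
\[
\begin{array}{ll}
(U_0,W_1,U_1,W_0):\quad & W_0=W_1;\\
(W_1,U_1,W_0,U_0): & U_0=W_1\text{ and }U_1=W_0;\\
(U_1,W_0,U_0,W_1): & U_0=U_1;\\
(W_0,U_0,W_1,U_1): & U_0=W_0\text{ and }U_1=W_1.
\end{array}
\]
By induction, the first condition says that $s_w$ has a tie, and the third says that $s_u$ has a tie. The disjunction of the other two says that $P(u)=P(w)$. By (i), this means that $v$ itself is a tie.
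\end{proof}

\begin{theorem}\label{thm:ties}
If $s$ has a tie, then $G_0(s)\cong G_1(s)$. If $s$ is tie-free, then $G_0(s)\not\cong G_1(s)$, and moreover colour refinement distinguishes these graphs.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:canon} and~\ref{lem:key}(ii) give everything except the claim on colour refinement. Let $s$ be tie-free, and consider the stable colouring of the disjoint union of $G_0(s)$ and $G_1(s)$. Vertices of the same colour have the same degree. So no colour is shared by a pendant and a non-pendant vertex, and non-pendant vertices of the same colour have the same weight.

We claim that poles $x,x'$ of the same colour have the same term. The proof is by induction on the height of the node of $x$. For a leaf, the claim follows from the equality of weights. Otherwise, let $(y,z)$ be an arc of the ring of $x$, and let $g_1g_2g_3$ be its connector. Then $x'$ has a neighbour $g_1'$ with the colour of $g_1$. This vertex has weight $1$, so it begins a connector $g'_1g'_2g'_3$ of $x'$, made for some arc $(y',z')$ of the ring of $x'$. Since $g'_2$ is the only neighbour of $g'_1$ of weight $2$, it has the colour of $g_2$. Likewise $g'_3$ has the colour of $g_3$. Each of $g'_2,g'_3$ is adjacent to exactly one pole, so $y'$ has the colour of $y$ and $z'$ has the colour of $z$. By induction, $\term[y]=\term[y']$ and $\term[z]=\term[z']$.

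Thus every ordered pair of consecutive terms on the ring of $x$ also appears on the ring of $x'$. As $s$ is tie-free, Lemma~\ref{lem:key} shows that the four terms on any ring are distinct. Hence the two rings carry the same cyclic sequence of terms, and the claim follows.

The only vertices of weight $11$ are $\rho^0$ in $G_0(s)$ and $\rho^1$ in $G_1(s)$. Their terms differ by Lemma~\ref{lem:key}(ii), so their colours differ. The colour of the former therefore does not appear in $G_1(s)$.
\end{proof}

\section{Comparing numbers with ties}\label{sec:traps}

\begin{definition}[\bf numerals and traps]
For $n\geq 0$, the \emph{numeral} $N_n$ is the binary tree, and the \emph{trap} $T_n$ is the context, given by
\begin{align*}
N_0&=\la, & N_{n+1}&=\pair{N_n}{\lb},\\
T_0&=\pair{\square}{\lc}, & T_{n+1}&=\pair{T_n[\square]}{T_n[N_n]}.
\end{align*}
\end{definition}

Although $T_{n+1}$ is made of two copies of $T_n$, it has only one hole. A tree put into this hole is compared with a different numeral at each level above it.

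\begin{lemma}\label{lem:trap}
For all $m,n\geq 0$, the trees $N_n$ and $T_n[\lb]$ are tie-free, and $T_n[N_m]$ is tie-free if and only if $m\geq n$.
\end{lemma}
\begin{proof}
Let $Y=\{\lb,N_0,N_1,\ldots\}$. No numeral is the leaf $\lb$, so all members of $Y$ are tie-free. We prove by induction on $n$ that, for $y\in Y$, the tree $T_n[y]$ has a tie if and only if $y\in\{N_0,\ldots,N_{n-1}\}$. For $n=0$ this holds because $y$ is not the leaf $\lc$.

Consider $T_{n+1}[y]=\pair{T_n[y]}{T_n[N_n]}$. By induction, the right subtree is tie-free, and the left subtree has a tie exactly when $y\in\{N_0,\ldots,N_{n-1}\}$. It remains to see that the root is a tie exactly when $y=N_n$. One direction is clear. If $T_n[y]\simeq T_n[N_n]$, then $y$ and $N_n$ have equally many leaves with each label. So $y$ has one leaf $\la$ and $n$ leaves $\lb$, and the only such member of $Y$ is $N_n$.
\end{proof}

We also need to collect several trees into one without creating new ties. Let
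\[
\lst()=\la,\qquad \lst(s_1,s_2,\ldots,s_m)=\pair{\pair{s_1}{\lc}}{\lst(s_2,\ldots,s_m)}.
\]

\begin{lemma}\label{lem:list}
Suppose that none of the trees $s_1,\ldots,s_m$ is the leaf $\lc$. Then $\lst(s_1,\ldots,s_m)$ is tie-free if and only if all of $s_1,\ldots,s_m$ are tie-free.
\end{lemma}
\begin{proof}
It suffices to check that no new node is a tie. For the root of $\pair{s_i}{\lc}$ this is the assumption. For its parent, note that the root of $\pair{s_i}{\lc}$ has a child that is a leaf labelled $\lc$, while the root of a list never has such a child.
\end{proof}

\section{Undecidability}\label{sec:undec}

\subsection{Simulating a machine}

Let $M$ be a comparison machine. An \emph{$M$-tree} is a finite rooted tree in which each inner node has three ordered children and is labelled with a transition of $M$, and each leaf is labelled $\mathtt{start}$. As a structure, it has predicates for the labels, three child relations, and the ancestor order.

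The \emph{state} of a leaf is the initial state of $M$, and the state of an inner node is the target state of its transition. An $M$-tree is \emph{well-formed} if the state of its root is final and, for each inner node, the states of all three children equal the source state of its transition. This is a first-order property. It says nothing about the variables of $M$; these will be checked by ties.

\begin{theorem}\label{thm:simulation}
Given a comparison machine $M$, one can compute a first-order transduction $h$ from $M$-trees to binary trees with more than one node, such that $M$ accepts if and only if $h(I)$ is tie-free for some $M$-tree $I$.
\end{theorem}
\begin{proof}
Let $I$ be an $M$-tree. Going bottom-up, we assign the following \emph{registers} to every node $v$:
\begin{itemize}
\item binary trees $\rN_{j,r}(v)$ and contexts $\rT_{j,r}(v)$, for $j,r\in[4]$;
\item a binary tree $\rL(v)$, called the \emph{log}.
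\end{itemize}
The registers with first index $j$ are meant to hold four copies of the numeral and of the trap for the current value of $x_j$. The log collects the tests made so far.

If $v$ is a leaf, then $\rN_{j,r}(v)=N_0$ and $\rT_{j,r}(v)=T_0$ for all $j,r$, and $\rL(v)=\lst()$.

Now let $v$ have children $v_1,v_2,v_3$. Copy number $r$ will be built from the children numbered $p_r$ and $q_r$, where
\[
(p_1,q_1)=(2,3),\qquad (p_2,q_2)=(1,3),\qquad (p_3,q_3)=(p_4,q_4)=(1,2).
\]
If the instruction at $v$ increments $x_j$, then for all $r$ we put
\begin{equation}\label{eq:increment}
\begin{aligned}
\rN_{j,r}(v)&=\pair{\rN_{j,r}(v_{p_r})}{\lb},\\
\rT_{j,r}(v)&=\pair{\rT_{j,r}(v_{p_r})[\square]}{\rT_{j,r}(v_{q_r})[\rN_{j,r}(v_{q_r})]}.
\end{aligned}
\end{equation}
For every variable $x_j$ that is not incremented at $v$, and for all $r$, we put
\begin{equation}\label{eq:pass}
\rN_{j,r}(v)=\rN_{j,r}(v_{p_r}),\qquad \rT_{j,r}(v)=\rT_{j,r}(v_{p_r}).
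\end{equation}
These rules do not use copy $1$ of $v_1$, copy $2$ of $v_2$, or copies $3$ and $4$ of $v_3$. We spend those on tests. The log $\rL(v)$ is the list of the following trees, in an order that depends only on the label of $v$:
\begin{enumerate}[(a)]
\item the logs $\rL(v_1),\rL(v_2),\rL(v_3)$;
\item for each $j\in[4]$, the three trees
\[
\rT_{j,1}(v_1)[\rN_{j,2}(v_2)],\qquad \rT_{j,2}(v_2)[\rN_{j,3}(v_3)],\qquad \rT_{j,3}(v_3)[\rN_{j,1}(v_1)];
\]
\item if the instruction at $v$ is a test $x_i\geq x_j$, the tree $\rT_{j,4}(v_3)[\rN_{i,4}(v_3)]$;
\item every register $\rN_{j,r}$ of a child that occurs in none of \eqref{eq:increment}, \eqref{eq:pass}, (b), (c), and the tree $C[\lb]$ for every register $C=\rT_{j,r}$ of a child that occurs in none of them.
\end{enumerate}
Finally, let $o$ be the root of $I$. Let $z=\lb$ if $I$ is well-formed, and $z=\la$ otherwise. We define $h(I)$ as the list of the trees
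\begin{equation}\label{eq:output}
\rL(o),\qquad \pair{\la}{z},\qquad \rN_{j,r}(o)\ \text{ and }\ \rT_{j,r}(o)[\lb]\quad\text{for }j,r\in[4].
\end{equation}
Every entry of each of these lists is either the leaf $\la$ or a tree with more than one node. So Lemma~\ref{lem:list} always applies.

Define $\val(v)\in\mathbb N^4$ as follows. For a leaf it is the zero vector. For an inner node it is $\val(v_1)$, with coordinate $j$ increased by one if the instruction at $v$ increments $x_j$. Every leaf is called \emph{sound}. An inner node $v$ is \emph{sound} if its children are sound, $\val(v_1)=\val(v_2)=\val(v_3)$, and, in case the instruction at $v$ is a test, this common vector satisfies it.

\begin{claim}\label{cl:sound}
The log $\rL(v)$ is tie-free if and only if $v$ is sound. If $v$ is sound, then $\rN_{j,r}(v)=N_{\val_j(v)}$ and $\rT_{j,r}(v)=T_{\val_j(v)}$ for all $j,r$.
\end{claim}
\begin{proof}
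The claim holds for leaves. Let $v$ be an inner node, and assume the claim for its children. If some child is not sound, then its log has a tie. Then $\rL(v)$ has a tie and $v$ is not sound, as required.

Suppose that all children are sound. Their registers are then the numerals and traps of their values, so we can apply Lemma~\ref{lem:trap}. The entries in (a) and (d) are tie-free. For a given $j$, the three entries in (b) are all tie-free if and only if
\[
\val_j(v_1)\leq\val_j(v_2)\leq\val_j(v_3)\leq\val_j(v_1),
\]
that is, if and only if the three numbers are equal. The entry in (c), if present, is tie-free if and only if $\val_i(v_3)\geq\val_j(v_3)$. By Lemma~\ref{lem:list}, the log $\rL(v)$ is tie-free exactly when $v$ is sound.

Suppose that $v$ is sound, and let $n$ be the common value of $\val_j$ at its children. If $x_j$ is incremented at $v$, then~\eqref{eq:increment} is the definition of $N_{n+1}$ and $T_{n+1}$. Otherwise~\eqref{eq:pass} gives $N_n$ and $T_n$.
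\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

By Claim~\ref{cl:sound} and Lemmas~\ref{lem:trap} and~\ref{lem:list}, the tree $h(I)$ is tie-free if and only if $I$ is well-formed and its root is sound. In such a tree, the transitions on the leftmost branch, read upwards, can be executed from the initial state and lead to the final state. So $M$ accepts. Conversely, suppose that $M$ accepts by executing $\tau_1,\ldots,\tau_m$. Take the complete ternary tree of height $m$, label its leaves $\mathtt{start}$, and label all nodes of height $i\geq 1$ with $\tau_i$. This $M$-tree is well-formed and its root is sound.

\begin{claim}\label{cl:definable}
The map $h$ is a first-order transduction, which can be computed from $M$.
\end{claim}
\begin{proof}
Expand all lists. The rules at a node $v$ then form a finite family of expressions that depends only on the label of $v$. They are built from the pairing symbol, leaf symbols, the hole, and registers of the children. At the root we add the expression for the list of~\eqref{eq:output}.

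Every register of every node is used exactly once: by (d) if the node has a parent, and by~\eqref{eq:output} if it is the root. Also, every context has exactly one hole. So nothing is copied or erased. The nodes of $h(I)$ therefore correspond bijectively to the pairs $(v,i)$, where $v$ is a node of $I$ and $i$ numbers an occurrence of a pairing or leaf symbol in the expressions at $v$. We say that $(v,i)$ is \emph{created} at $v$. The range of $i$ is bounded in terms of $M$. The existence and the label of $(v,i)$ are determined by the label of $v$ and by whether $v$ is the root. The one exception is the label $z$, which is determined by a first-order sentence.

To define the child relations we need to locate the \emph{top} of a register, which is its root, and the \emph{bottom} of a context register, which is the parent of its hole. Let the \emph{$r$-spine} of $v$ be the path that starts at $v$ and always continues to child number $p_r$, until it reaches a leaf. By induction, \eqref{eq:increment} and~\eqref{eq:pass} give the following.
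\begin{itemize}
\item The tops of $\rN_{j,r}(v)$ and $\rT_{j,r}(v)$ are created at the first node on the $r$-spine of $v$ that increments $x_j$ or is a leaf. They are the outermost symbols of the corresponding expressions there.
\item The bottom of $\rT_{j,r}(v)$ is the pairing symbol of the expression for $\rT_{j,r}$ at the leaf that ends this spine. The hole is its left child.
\item The top of $\rL(v)$ is created at $v$.
\end{itemize}
A node $w$ lies on the $r$-spine of $v$ if and only if $w$ is $v$ or a descendant of $v$, and every node on the path between them, other than $v$, is child number $p_r$ of its parent. So tops and bottoms are first-order definable from $v$.

Each edge of $h(I)$ comes from a subexpression, other than the hole, that is an argument of a pairing symbol or is substituted into a context register. The upper end of the edge is that pairing symbol, or the bottom of that register. The lower end is the outermost symbol of the subexpression or, if the subexpression begins with a register, the top of that register. Whether the edge leads to a left or a right child is determined by the expression. Hence each child relation is defined by quantifying over the node at which the expression is used, and taking a finite disjunction over its label and the subexpression.
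\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

This completes the proof of the theorem.
\end{proof}

\subsection{The reduction}

It remains to combine the two constructions, and to encode $M$-trees as plain graphs.

\begin{theorem}[Theorem~\ref{main:gap}, restated]
Given a two-counter machine $M$, one can compute deterministic MSO transductions $f_0,f_1$ from graphs to graphs of treewidth at most $5$ and maximum degree at most $15$ such that:
\begin{enumerate}[(i)]
\item if $M$ does not halt, then $f_0(G)\cong f_1(G)$ for every graph $G$;
\item if $M$ halts, then for some tree $G$ colour refinement distinguishes $f_0(G)$ from $f_1(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M'$ be the comparison machine given by Lemma~\ref{lem:machines}, and let $h$ be the transduction given for $M'$ by Theorem~\ref{thm:simulation}.

The \emph{kind} of a node of an $M'$-tree consists of its label and its position, which is ``root'' or its number among its siblings. Number the finitely many kinds by $2,3,\ldots$. The \emph{code} of an $M'$-tree $I$ is the undirected tree obtained from $I$ by attaching $j$ pendant vertices to each node of kind $j$. The nodes of $I$ are the vertices of the code that have degree at least $2$, and their kinds are first-order definable. In particular the root is definable, so the ancestor order and the child relations are MSO-definable. Being a code is an MSO property of graphs. It says that the graph is a tree, that the number of pendant neighbours of each vertex of degree at least $2$ is a kind, that exactly one such vertex has position ``root'', and that each of them has the children required by its label.

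If $G$ is the code of $I$, let $f_\eps(G)=G_\eps(h(I))$. If $G$ is not a code, let $f_\eps(G)$ be the empty graph. By Lemma~\ref{lem:basic} and closure under composition, $f_0$ and $f_1$ are deterministic MSO transductions computable from $M$, and their outputs obey the stated bounds.

If $M$ does not halt, then $h(I)$ has a tie for every $I$, and Theorem~\ref{thm:ties} gives (i). If $M$ halts, then $h(I)$ is tie-free for some $I$, and Theorem~\ref{thm:ties} gives (ii) for the code of $I$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{main:undecidable}]
Fix a decidable class of graphs that contains all trees. Inequivalence on this class is semi-decidable, since we can enumerate its members and compare the two outputs on each. So the problem is in $\Pi^0_1$. By Theorem~\ref{main:gap}, non-halting of two-counter machines reduces to it, and the reduction satisfies the promise on the outputs.
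\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:algebra}]
In the tree $T_n[N_m]$, let $v$ be the root of the subtree that fills the hole. It is not the root of the whole tree. Splitting $G_\eps(T_n[N_m])$ at the terminals $(v^0,v^1)$ gives
\[
G_\eps(T_n[N_m])=A_{n,\eps}\oplus B_m.
\]
Here $B_m$ consists of the poles of $v$ and of its descendants, their connectors, and the pendant vertices attached to all of these. It depends only on $m$, while $A_{n,\eps}$ depends only on $n$ and $\eps$. Both graphs belong to $\mathcal G$, as we see by restricting the tree decomposition from the proof of Lemma~\ref{lem:basic}. By Theorem~\ref{thm:ties} and Lemma~\ref{lem:trap},
\begin{equation}\label{eq:ladder}
A_{n,0}\oplus B_m\cong A_{n,1}\oplus B_m\quad\Longleftrightarrow\quad m<n.
\end{equation}

Suppose that the equivalence in the theorem always holds. Write $p=(P_1/Q_1,\ldots,P_e/Q_e)$ and $b_m=\alpha(B_m)$. Let $Y,Y'$ be two tuples of $d$ variables, and let $J_n$ be the ideal of $K[Y,Y']$ generated by the polynomials
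\[
P_i(Y,b_m)\,Q_i(Y',b_m)-P_i(Y',b_m)\,Q_i(Y,b_m),\qquad i\in[e],\quad m<n.
\]
By~\eqref{eq:ladder}, all generators of $J_n$ vanish at the point $(\alpha(A_{n,0}),\alpha(A_{n,1}))$, but some generator of $J_{n+1}$ does not. So $J_0\subsetneq J_1\subsetneq J_2\subsetneq\cdots$, which contradicts Hilbert's basis theorem.
\end{proof}

For an example, fix $q$ and let $X$ be a symmetric $q\times q$ matrix of indeterminates. The partition function
\[
Z_q(G)=\sum_{\sigma\colon V(G)\to[q]}\ \prod_{uv\in E(G)}X_{\sigma(u),\sigma(v)}
\]
of $A\oplus B$ is the scalar product of two vectors of length $q^2$ over the field $\mathbb Q(X)$, one depending on $A$ and the other on $B$. So for every $q$, Theorem~\ref{main:algebra} yields two non-isomorphic graphs of treewidth at most $5$ with the same polynomial $Z_q$.

\section{Conclusions}\label{sec:conc}

We have shown that \TE{} is undecidable on graphs of bounded treewidth, although isomorphism of two given outputs is easy to test. Little logical power is needed: if the inputs are labelled ordered trees equipped with the ancestor order, then our transductions $I\mapsto G_\eps(h(I))$ are first-order. Nor does the difficulty lie in finding a decomposition of the output, since the invariant bags can be read off locally. It comes from the interaction of two symmetries, the exchange of sibling subtrees and the permutation of an adhesion.

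The most immediate question is where undecidability begins. We do not know the answer for outputs of treewidth $2$, $3$ or $4$, or for planar outputs. It would also be interesting to know whether the problem becomes decidable under the promise that no output has a nontrivial automorphism. Our reduction does not satisfy this promise.

Finally, every class $\mathcal F$ of graphs defines a relaxed problem, in which two outputs count as equal if they admit equally many homomorphisms from each member of $\mathcal F$. This problem is decidable when $\mathcal F$ is the class of paths~\cite{BS20}, and undecidable whenever $\mathcal F$ contains all trees. Is it decidable when $\mathcal F$ is the class of graphs of pathwidth at most $k$?

\begin{thebibliography}{99}

\bibitem{BT92}
B.~Bogaert and S.~Tison.
\newblock Equality and disequality constraints on direct subterms in tree automata.
\newblock In {\em STACS}, 1992.

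\bibitem{BPS18}
A.~Boiret, R.~Pi\'orkowski, and J.~Schmude.
\newblock Reducing transducer equivalence to register automata problems solved by ``Hilbert method''.
\newblock In {\em FSTTCS}, 2018.

\bibitem{BP16}
M.~Boja\'nczyk and M.~Pilipczuk.
\newblock Definability equals recognizability for graphs of bounded treewidth.
\newblock In {\em LICS}, 2016.

\bibitem{BS20}
M.~Boja\'nczyk and J.~Schmude.
\newblock Some remarks on deciding equivalence for graph-to-graph transducers.
\newblock In {\em MFCS}, 2020.

\bibitem{CFI92}
J.-Y. Cai, M.~F\"urer, and N.~Immerman.
\newblock An optimal lower bound on the number of variables for graph identification.
\newblock {\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, C.~L\"oding, S.~Tison, and M.~Tommasi.
\newblock {\em Tree Automata Techniques and Applications}.
\newblock Online book, 2008.

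\bibitem{CE12}
B.~Courcelle and J.~Engelfriet.
\newblock {\em Graph Structure and Monadic Second-Order Logic: A Language-Theoretic Approach}.
\newblock Cambridge University Press, 2012.

\bibitem{DGR18}
H.~Dell, M.~Grohe, and G.~Rattan.
\newblock Lov\'asz meets Weisfeiler and Leman.
\newblock In {\em ICALP}, 2018.

\bibitem{Dvorak10}
Z.~Dvo\v{r}\'ak.
\newblock On recognizing graphs by numbers of homomorphisms.
\newblock {\em J. Graph Theory}, 64(4):330--342, 2010.

\bibitem{ES17}
M.~Elberfeld and P.~Schweitzer.
\newblock Canonizing graphs of bounded tree width in logspace.
\newblock {\em ACM Trans. Comput. Theory}, 9(3), 2017.

\bibitem{EH01}
J.~Engelfriet and H.~J. Hoogeboom.
\newblock MSO definable string transductions and two-way finite-state transducers.
\newblock {\em ACM Trans. Comput. Log.}, 2(2):216--254, 2001.

\bibitem{EM06}
J.~Engelfriet and S.~Maneth.
\newblock The equivalence problem for deterministic MSO tree transducers is decidable.
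\newblock {\em Inf. Process. Lett.}, 100(5):206--212, 2006.

\bibitem{Grohe99}
M.~Grohe.
\newblock Equivalence in finite-variable logics is complete for polynomial time.
\newblock {\em Combinatorica}, 19(4):507--532, 1999.

\bibitem{Gurari82}
E.~M. Gurari.
\newblock The equivalence problem for deterministic two-way sequential transducers is decidable.
\newblock {\em SIAM J. Comput.}, 11(3):448--452, 1982.

\bibitem{LPPS17}
D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\newblock Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth.
\newblock {\em SIAM J. Comput.}, 46(1):161--189, 2017.

\bibitem{Minsky67}
M.~L. Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

\bibitem{SMK18}
H.~Seidl, S.~Maneth, and G.~Kemper.
\newblock Equivalence of deterministic top-down tree-to-string transducers is decidable.
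\newblock {\em J. ACM}, 65(4), 2018.

\bibitem{Siebertz26}
S.~Siebertz.
\newblock Definable decompositions for graphs of bounded cliquewidth.
\newblock arXiv:2611.36387, 2026.

\end{thebibliography}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:machines}]
We keep the states of $M$, make its halting state final, and represent counter $i$ by the difference $x_{2i-1}-x_{2i}$. An increment of counter $i$ becomes a transition that increments $x_{2i-1}$. Suppose that a state $q$ has the instruction ``if counter $i$ is zero then go to $q'$, else decrement it and go to $q''$''. We add a new state $\hat q$ and three transitions:
\begin{itemize}
\item from $q$ to $q'$, testing $x_{2i}\geq x_{2i-1}$;
\item from $q$ to $\hat q$, incrementing $x_{2i}$;
\item from $\hat q$ to $q''$, testing $x_{2i-1}\geq x_{2i}$.
\end{itemize}
Assume that the difference is nonnegative in state $q$. The first transition can be executed exactly when the difference is zero. The other two can be executed in succession exactly when it is positive, and they decrease it by one. By induction, both differences are nonnegative whenever the machine is in a state of $M$, and the configurations reachable in these states are exactly those of the computation of $M$. In particular, the final state is reachable if and only if $M$ halts.
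\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Arrange the bags $\beta(v)$ according to the tree formed by the inner nodes of $s$. For a connector $g_1g_2g_3$ made for a pole $x$ of $v$ and an arc $(y,z)$, attach the bag $\{x,y,z,g_1,g_2,g_3\}$ to $\beta(v)$. For each pendant vertex, attach a bag consisting of it and its neighbour to some earlier bag that contains the neighbour. Among the bags $\beta(\cdot)$, a pole of $v$ lies only in those of $v$ and of its parent, as far as they exist. So this is a tree decomposition, and its bags have at most six vertices.

A pole of an inner node is adjacent to its own four connectors. A pole of a non-root node lies on two rings, and on two arcs of each, which gives four further neighbours. Hence a pole of the root has degree $14$ or $15$, a pole of a leaf has degree between $8$ and $13$, and every other pole has degree $8$. The vertices of a connector have degrees $3$, $5$ and $5$.

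For the transduction, assign to each node $v$ its two poles, their connectors, and the pendant vertices attached to all of these. The number of these vertices is bounded by a constant. Which of them exist, and which edges join them, depends only on $\eps$, on whether $v$ is the root, and on the label of $v$ if it is a leaf. Every other edge joins a connector assigned to a node with a pole of its left or right child, in a fixed pattern. All these conditions are first-order.
\end{proof}

\end{document}
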